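\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ns}{\mathfrak{ns}}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\eps}{\epsilon}

\title{Fusion rules for the degenerate Neveu--Schwarz models:\\ a free fermion proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Milas's theorem that the degenerate $N=1$ models of central charge $\frac32$ have the fusion ring of $\osp$. The intertwining operators are found inside three free fermions, and a count of roots shows that there are no others. The same argument gives their parities and the Frenkel--Zhu bimodules.
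\end{abstract}

\section{Introduction}

This note gives a new proof of the main result of Milas's paper \cite{M2}. Consider the irreducible modules $W_m=L(\frac32,\frac{m^2}{2})$, $m\in\N=\{0,1,2,\dots\}$, for the $N=1$ vertex operator superalgebra $L(\frac32,0)$. The result (see Theorem \ref{main} and Corollary \ref{ring}) is that they multiply like the irreducible representations of $\osp$:
$$W_m\times W_n=W_{m+n}+W_{m+n-1}+\dots+W_{|m-n|}.$$

We know of two earlier proofs. The original one uses the embedding structure of Verma modules, the singular vector and projection formulas of Benoit and Saint-Aubin \cite{BSA}, and a super version of Li's construction of intertwining operators \cite{L}. Creutzig, McRae, Orosz Hunziker and Yang \cite{CMOY} first construct a vertex tensor category, again using the embedding structure. They then obtain the fusion rules, and also rigidity, from the fact that $L(\frac32,0)$ is the $SO(3)$--orbifold of three free fermions.

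We also work with three fermions, but we need no determinant formula, embedding structure, character formula, explicit singular vector or tensor category. A dimension count in a Fock space shows that the possible weights in $W_m\times W_n$ are roots of two polynomials, whose degrees add up to $2m+1$. For large $n$, a matrix coefficient of the free field vertex operator exhibits $2m+1$ roots. This identifies the polynomials for every $n$. The Clebsch--Gordan rule for $SO(3)$ then supplies all the required operators.

Several of the ideas come from the Virasoro algebra at $c=1$. There Milas \cite{M1}, following Dong and Griess \cite{DG}, constructs the intertwining operators from a lattice by means of a lemma of Dong and Mason \cite{DM} (our Lemma \ref{inj}). A lattice approach to the $N=1$ case is mentioned in \cite{M2} but not carried out. Dong and Jiang \cite{DJ} identify the $c=1$ polynomial from its roots, once existence is known. Wassermann \cite{W} uses primary fields to decompose the $c=1$ Fock spaces directly. For Verma modules, our Lemma \ref{lead} is a theorem of Astashkevich \cite{A}. The simplification here comes from proving that lemma for Verma and Fock modules at once. In the Fock modules it yields both the roots and a multiplicity one statement, and these replace the structure theory.

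\section{Representations of $\osp$ and $SO(3)$}

Up to parity, the finite--dimensional irreducible $\osp$--modules are the modules $V(m/2)$ of dimension $2m+1$, $m\in\N$. They satisfy (see \cite{SNR})
\begin{equation}\label{osp}
V(m/2)\otimes V(n/2)\cong\bigoplus_{k=|m-n|}^{m+n}V(k/2).
\end{equation}
The group $SO(3)$ also has one irreducible module of each dimension $2m+1$. Its weights are $-m,\dots,m$, each with multiplicity one. These modules obey the same rule (\ref{osp}), which is then the Clebsch--Gordan rule.

\section{The Neveu--Schwarz superalgebra and its singular vectors}

At central charge $\frac32$, which is fixed from now on, the relations of $\ns$ are
\begin{align*}
[L_i,L_j]&=(i-j)L_{i+j}+\tfrac18(i^3-i)\delta_{i+j,0},\qquad
[L_i,G_r]=(\tfrac i2-r)G_{i+r},\\
[G_r,G_s]&=2L_{r+s}+\tfrac12(r^2-\tfrac14)\delta_{r+s,0},
\end{align*}
for $i,j\in\Z$ and $r,s\in\Z+\frac12$. We write $X_t$ for $L_t$ or $G_t$, according to $t\in\frac12\Z$. We put $G=G_{-1/2}$, so that $G^2=L_{-1}$. An $L_0$--eigenvector is {\em singular} if all $X_t$ with $t>0$ kill it.

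Let $M(h)$ be the Verma module of lowest weight $h$, and $L(h)$ its irreducible quotient. Thus $W_m=L(m^2/2)$. The lowest weight vector of a module is denoted by $v$. The {\em level} of a vector is its weight minus that of $v$.

For $j\in\Z$ let $F_j$ be the Fock space of a boson and a fermion,
$$[\alpha_i,\alpha_k]=i\delta_{i+k,0},\qquad[\psi_r,\psi_s]=\delta_{r+s,0},$$
generated by a vector $v=e^j$ which is killed by the positive modes and has $\alpha_0e^j=je^j$. The operators $G_r=\sum_i\alpha_i\psi_{r-i}$ generate an action of $\ns$, for which $e^j$ is singular of weight $j^2/2$. The positive definite Hermitian form with $\alpha_i^*=\alpha_{-i}$ and $\psi_r^*=\psi_{-r}$ satisfies $X_t^*=X_{-t}$. Hence $F_j$ is a direct sum of modules $L(h)$, and each non--zero singular vector generates an irreducible submodule.

For $s=\frac12,1,\frac32,\dots$ put $\xi_s=X_{-s}$ on $M(h)$, and $\xi_s=\alpha_{-s}$ or $\psi_{-s}$ on $F_j$. Both spaces have a basis of monomials $\xi_{s_1}\cdots\xi_{s_l}v$, with $s_1\ge\dots\ge s_l$ and no odd factor repeated. In particular they have equal dimensions at each level. At level $a+\eps/2$, where $a\in\N$ and $\eps\in\{0,1\}$, we call $\xi_1^a\xi_{1/2}^\eps v$ the {\em leading monomial}. In $M(h)$ it equals $G^{2a+\eps}v$.

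\begin{lemma}\label{lead}
In $M(h)$ and in $F_j$, a non--zero singular vector has a non--zero coefficient at the leading monomial of its level.
\end{lemma}
\pf Filter the module by the number of factors. The associated graded space is the free supercommutative algebra on the $\xi_s$. Let $t>0$. If $s>t$, then $[X_t,\xi_s]=c_{t,s}\xi_{s-t}$ for a scalar $c_{t,s}$. If $s\le t$, the bracket involves only scalars and non--negative modes, so it contributes terms with fewer factors. Thus $X_t$ acts on the graded space as the derivation
$$D_t=\sum_{s>t}c_{t,s}\,\xi_{s-t}\,\partial/\partial\xi_s.$$
Moreover $c_{t,t+1}\ne0$, because
\begin{align*}
[L_t,L_{-t-1}]&=(2t+1)L_{-1},&[G_t,G_{-t-1}]&=2L_{-1},\\
[L_t,\alpha_{-t-1}]&=(t+1)\alpha_{-1},&[G_t,\psi_{-t-1}]&=\alpha_{-1}.
\end{align*}
Let $f$ be the part of the singular vector with the most factors, so that $D_tf=0$ for all $t>0$. Write $f=\xi_1^ag+(\mbox{lower powers of }\xi_1)$, where $g\neq0$ does not involve $\xi_1$. The coefficient of $\xi_1^{a+1}$ in $D_tf$ is $c_{t,t+1}\,\partial g/\partial\xi_{t+1}$. So $g$ involves no $\xi_s$ with $s\ge\frac32$, and $\xi_1^ag$ is a multiple of the leading monomial.
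\epf

\section{Three free fermions}

Let $F$ be the vertex operator superalgebra generated by three free fermions $\psi^+,\psi^-,\psi$ of weight $\frac12$, with non--zero pairings $(\psi^+,\psi^-)=(\psi,\psi)=1$. As a vector space it is the exterior algebra on their creation modes. The group $SO(3)$ acts on $F$ by automorphisms.

Put $\alpha=\psi^+_{-1/2}\psi^-_{-1/2}{\bf 1}$. The boson--fermion correspondence \cite[Chapter 5]{K} gives $F=\bigoplus_{j\in\Z}F_j$, where $F_j$ is the weight $j$ space for the maximal torus of $SO(3)$. The $G_r$ are the modes of
$$\tau=\alpha_{-1}\psi_{-1/2}{\bf 1}=\psi^+_{-1/2}\psi^-_{-1/2}\psi_{-1/2}{\bf 1}.$$
This vector spans $\Lambda^3\C^3$, so $SO(3)$ fixes it and commutes with $\ns$. If $P_h$ is the space of singular vectors of weight $h$ in $F$, we obtain
\begin{equation}\label{dec}
F\cong\bigoplus_hP_h\otimes L(h)
\end{equation}
as a module for $SO(3)$ and $\ns$. Put $U_m=P_{m^2/2}$ for $m\in\N$.

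\begin{lemma}\label{mult}
Every non--zero $P_h$ is irreducible under $SO(3)$, and $\dim U_m=2m+1$. In particular $U_m\cap F_j\ne0$ for $|j|\le m$.
\end{lemma}
\pf By Lemma \ref{lead}, a vector in $P_h\cap F_0$ is determined by a single coefficient, so $\dim(P_h\cap F_0)\le1$. Every irreducible $SO(3)$--module has $0$ as a weight, and the first claim follows. The highest weight of $U_m$ is $m$, since $e^m\in U_m$ and $F_j$ has no vector of conformal weight $m^2/2$ when $j>m$.
\epf

\begin{lemma}\label{null}
In $W_m$, every vector of level greater than $m$ lies in the span $K$ of the vectors $X_{-s}u$ with $s\ge\frac32$ and $u\in W_m$.
\end{lemma}
\pf The space $K$ contains all non--leading monomials and is stable under $G$. So it suffices to show that $G^dv\in K$ for some $d\le2m+1$.

Realize $W_m$ as the submodule of $F_m$ generated by $e^m$. A non--zero vector in $U_{m+1}\cap F_m$ has level $m+\frac12$ and, being singular, is orthogonal to $W_m$. At this level $W_m$ is therefore smaller than $F_m$, hence smaller than $M(m^2/2)$. So the kernel of $M(m^2/2)\to W_m$ contains a non--zero vector of some level $d/2\le m+\frac12$. For the least such $d$ this vector is singular, and Lemma \ref{lead} gives $G^dv\in K$.
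\epf

\begin{lemma}[cf.\ \cite{DM}]\label{inj}
The map $U_m\otimes F\to F((z))$, $u\otimes w\mapsto Y(u,z)w$, is injective.
\end{lemma}
\pf Suppose that $\sum_iY(u_i,z)w_i=0$, and let $\chi(z_1)$ be one of the three fermion fields. All vectors of $U_m$ have the same parity, so locality gives, for large $l$,
$$(z-z_1)^l\sum_iY(u_i,z)\chi(z_1)w_i=\pm(z-z_1)^l\chi(z_1)\sum_iY(u_i,z)w_i=0.$$
The sum on the left lies in $F((z))((z_1))$, where $z-z_1$ acts invertibly, so it vanishes. Thus the kernel is stable under the fermion modes acting on the second factor. The annihilation modes are the partial derivatives of the exterior algebra $F$. Hence a non--zero kernel would contain some $u\otimes{\bf 1}$ with $u\ne0$. This contradicts $Y(u,z){\bf 1}=u+O(z)$.
\epf

\section{Intertwining operators}

Let $V=M(0)/\langle Gv\rangle$ be the Neveu--Schwarz vertex operator superalgebra, with conformal vector $\omega$. All the modules above are $V$--modules \cite{KW}. It is known that $V=L(\frac32,0)$; we do not use this, and it is recovered in Section \ref{end}.

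Intertwining operators are defined by lower truncation, the $L_{-1}$--derivative property and the Jacobi identity, as in \cite{KW,HM}. In a lowest weight module we take $v$ to be even. Following \cite{M2}, an operator $\Y$ has {\em parity} $\eps$ if the coefficients of $\Y(u,z)w$ have parity $|u|+|w|+\eps$. The axioms are homogeneous, so each intertwining operator is the sum of an even one and an odd one.

\subsection{Admissible maps}

Let $N$ be a lowest weight module. We call a linear map $\phi$ from $N$ to a $\C[x,y]$--module {\em admissible} if
\begin{equation}\label{adm}
\begin{aligned}
\phi(L_{-i}u)&=(-1)^{i-1}(x-iy-\wt u)\,\phi(u)&&(i\ge1),\\
\phi(G_{-r}u)&=(-1)^{r-1/2}\phi(Gu)&&(r\ge\tfrac12)
\end{aligned}
\end{equation}
for all homogeneous $u$. A functional $N\to\C$ is {\em admissible at} $(x_0,y_0)$ if (\ref{adm}) holds with $x=x_0$ and $y=y_0$. The universal admissible map $u\mapsto[u]$ takes values in the quotient $B(N)$ of $\C[x,y]\otimes N$ by these relations. Parity splits this quotient as $B^0(N)\oplus B^1(N)$.

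From (\ref{adm}) we get $[L_{-i}u]=(-1)^{i-1}([L_{-1}u]-(i-1)y[u])$, and we read off two facts.
\begin{itemize}
\item[(i)] For $s\ge\frac32$, the class $[X_{-s}u]$ is a $\C[y]$--combination of classes of vectors of lower level and the same parity.
\item[(ii)] The class $[G^{2a+\eps}v]=[L_{-1}^aG^\eps v]$ equals $[G^\eps v]$ times a polynomial which is monic of degree $a$ in $x$.
\end{itemize}
By induction on the level, $[G^\eps v]$ generates $B^\eps(N)$ over $\C[x,y]$.

\subsection{Matrix coefficients}

Let $N_1,N_2$ be lowest weight modules, generated by $v_1,v_2$ of weights $h_1,h_2$, and let $\Y\in I\binom{L(h_3)}{N_1\ N_2}$. Let $(\ ,\ )$ be the bilinear form on $L(h_3)$ with $(v_3,v_3)=1$ and $(X_tw,w')=(w,X_{-t}w')$, where $v_3$ is the lowest weight vector. For homogeneous $u$ and $w$, the series $(w,\Y(u,z)v_2)$ is a multiple of $z^{\wt w-\wt u-h_2}$. So we may define
$$\phi_\Y(u)=(v_3,\Y(u,1)v_2).$$

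\begin{lemma}\label{first}
The functional $\phi_\Y$ is admissible at $(h_3,h_2)$, and $\Y$ is determined by the two numbers $\phi_\Y(v_1)$ and $\phi_\Y(Gv_1)$. If $\Y$ has parity $\eps$, only $\phi_\Y(G^\eps v_1)$ can be non--zero.
\end{lemma}
\pf For $a\in V$ the Jacobi identity gives
$$\Y(a_pu,z)=\sum_{l\ge0}(-1)^l\binom pl\Big(z^la_{p-l}\Y(u,z)-(-1)^{p+|a||u|}z^{p-l}\Y(u,z)a_l\Big).$$
Take $a=\omega$ or $\tau$, and $p\le0$. The first terms are orthogonal to $v_3$. In the second terms only $L_{-1}$, $L_0$ and $G$ survive on $v_2$. Comparison with the case $p=0$ gives the second line of (\ref{adm}), and also
$$\phi_\Y(L_{-i}u)=(-1)^{i-1}\big(\phi_\Y(L_{-1}u)-(i-1)h_2\,\phi_\Y(u)\big).$$
The derivative property gives $\phi_\Y(L_{-1}u)=(h_3-h_2-\wt u)\phi_\Y(u)$, so $\phi_\Y$ is admissible.

Suppose that both numbers vanish. Then $\phi_\Y=0$, since $[v_1]$ and $[Gv_1]$ generate $B(N_1)$. Moving negative modes to the left by the commutator formula, we get $(v_3,\Y(u,z)w)=0$ for all $u\in N_1$ and $w\in N_2$. The coefficients of $\Y$ thus span a proper submodule of $L(h_3)$, so $\Y=0$. The last claim is immediate from the definition of parity.
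\epf

\begin{lemma}\label{third}
If $\Y\ne0$, then $L(h_3)$ carries a non--zero functional which is admissible at $(h_2,h_1)$.
\end{lemma}
\pf Put $\theta(w)=(w,\Y(v_1,1)v_2)$. The commutator formulas
$$[L_i,\Y(v_1,z)]=z^i\big(z\partial_z+(i+1)h_1\big)\Y(v_1,z),\qquad[G_r,\Y(v_1,z)]=z^{r+1/2}\Y(Gv_1,z)$$
give, for $i,r>0$,
$$\theta(L_{-i}w)=(\wt w+ih_1-h_2)\theta(w),\qquad\theta(G_{-r}w)=(w,\Y(Gv_1,1)v_2).$$
So $\theta$ becomes admissible at $(h_2,h_1)$ when it is multiplied by $(-1)^{\lfloor\ell\rfloor}$ on each level $\ell$. It is non--zero by Lemma \ref{first}, since $\theta(v_3)=\phi_\Y(v_1)$ and $\theta(Gv_3)=\phi_\Y(Gv_1)$.
\epf

Our examples all come from $F$. Non--zero vectors $u\in U_m$ and $u'\in U_n$ generate copies of $W_m$ and $W_n$. For any linear map $\pi:F\to L(h)$ commuting with the $X_t$, the formula
\begin{equation}\label{free}
\Y(a,z)b=(-1)^{m|b|}\,\pi Y(a,z)b\qquad(a\in W_m,\ b\in W_n)
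\end{equation}
defines an intertwining operator of type $\binom{L(h)}{W_m\ W_n}$. The sign corrects the Jacobi identity for the fact that $u$ has parity $m$ in $F$.

\subsection{The Frenkel--Zhu bimodule}

This subsection is needed only for the statements about bimodules. We recall the following facts from \cite{KW}, which extends \cite{FZ} to superalgebras. Zhu's algebra $A(V)$ is the polynomial ring in $[\omega]$. On the bimodule $A(N)=N/O(N)$, left and right multiplication by $[\omega]$ are induced by
$$x=L_{-2}+2L_{-1}+L_0,\qquad y=L_{-2}+L_{-1}.$$
The subspace $O(N)$ is graded by parity. It contains $(L_{-i-2}+2L_{-i-1}+L_{-i})u$ for $i\ge1$, and $(G_{-r-1}+G_{-r})u$ for $r\ge\frac12$. Finally, each $\phi_\Y$ vanishes on $O(N_1)$.

These formulas show that the projection $N\to A(N)$ is admissible. Hence $A(N)$ is a graded quotient of $B(N)$.

\section{The projection formula}

For $\eps\in\{0,1\}$ let
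$$J_m^\eps=\{j\in\Z:\ |j|\le m,\ j\equiv m+\eps\ (\mathrm{mod}\ 2)\}.$$
This set has $m+1-\eps$ elements and is stable under $j\mapsto-j$. So there is a unique $p_m^\eps\in\C[x,y]$ with
$$p_m^\eps\Big(x,\frac{\lambda^2}2\Big)=\prod_{j\in J_m^\eps}\Big(x-\frac{(\lambda+j)^2}2\Big).$$

\begin{proposition}\label{proj}
In both $B(W_m)$ and $A(W_m)$, the annihilator of $[G^\eps v]$ is the ideal $(p_m^\eps)$. Hence
$$B(W_m)\cong A(W_m)\cong\C[x,y]/(p_m^0)\oplus\C[x,y]/(p_m^1).$$
\end{proposition}
\pf By Lemma \ref{null}, fact (i) and induction on the level, $B(W_m)$ is spanned over $\C[y]$ by the $[G^dv]$ with $d\le2m$. By (ii), $B^\eps(W_m)$ is then spanned over $\C[y]$ by the $x^a[G^\eps v]$ with $0\le a\le m-\eps$. So $[G^\eps v]$ is killed by some polynomial $p$ which is monic of degree $m+1-\eps$ in $x$.

We now find the roots. Fix $j\in J_m^\eps$ and $0\ne u\in U_m\cap F_j$. The level of $u$ in $F_j$ is $(m^2-j^2)/2\in\N+\eps/2$. Thus $G^\eps u=f(\xi)e^j$ has an integer level $a$. The monomial $\xi_1^a$ occurs in $f$. For $\eps=0$ this is Lemma \ref{lead}. For $\eps=1$, the only term of $G=\sum_i\alpha_i\psi_{-1/2-i}$ that can produce $\xi_1^a$ is $\alpha_{-1}\psi_{1/2}$, and it does so from the leading monomial of $u$.

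The field $Y(f(\xi)e^j,z)$ is built by normal ordering from $Y(e^j,z)$ and the divided derivatives of $\alpha(z)$ and $\psi(z)$. Between the vectors $e^n$ and $e^{n+j}$, the only oscillator mode that contributes is $\alpha_0$. So the coefficient of $e^{n+j}$ in $Y(G^\eps u,1)e^n$ is, up to sign, the value of $f$ at
$$\xi_i=(-1)^{i-1}n\quad(i\in\Z),\qquad\xi_r=0\quad(r\notin\Z).$$
This value is a polynomial in $n$ of degree exactly $a$, since all other monomials of $f$ have fewer than $a$ factors. It is therefore non--zero for all large $n$. For such $n$, use (\ref{free}) with $u'=e^n$ and with $\pi$ the projection onto the submodule generated by $e^{n+j}$. We obtain an operator of type $\binom{W_{n+j}}{W_m\ W_n}$ with $\phi_\Y(G^\eps v)\ne0$.

Suppose that $g\in\C[x,y]$ kills $[G^\eps v]$, in $B(W_m)$ or in $A(W_m)$. Applying $\phi_\Y$, we see that
$$g\Big(\frac{(\lambda+j)^2}2,\frac{\lambda^2}2\Big)=0\qquad(j\in J_m^\eps)$$
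for all large integers $\lambda=n$, hence for all $\lambda\in\C$. For generic $\lambda$ these are $m+1-\eps$ distinct roots in $x$. So the remainder of $g$ on division by $p_m^\eps$ is zero. Taking $g=p$ gives $p=p_m^\eps$, and the proposition follows.
\epf

\section{The fusion ring}

\begin{theorem}\label{main}
Let $m,n\in\N$ and $h\in\C$. Let $N$ be $W_n$, or $M(n^2/2)$, or any other non--zero quotient of $M(n^2/2)$.
\begin{itemize}
\item[(a)] If $N(0)$ denotes the lowest weight space, then as an $A(V)$--module
$$A(W_m)\otimes_{A(V)}N(0)\cong\bigoplus_{\eps=0,1}\frac{\C[x]}{\big\langle\prod_{j\in J_m^\eps}\big(x-\frac12(n+j)^2\big)\big\rangle}.$$
\item[(b)] The space
$$I\binom{L(h)}{W_m\ \ N}$$
is one--dimensional if $h=k^2/2$ for an integer $k$ with $|m-n|\le k\le m+n$. Otherwise it is zero.
\item[(c)] In the first case, the operators are even when $m+n-k$ is even, and odd when $m+n-k$ is odd.
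\end{itemize}
\end{theorem}
\noindent{\em Proof of (a):} Put $y=n^2/2$ in Proposition \ref{proj}.

\smallskip
\noindent{\em Proof of (c) and of the upper bound in (b):} Let $\Y\ne0$ have parity $\eps$. By Lemma \ref{first}, $\phi_\Y(G^\eps v)\ne0$, so $p_m^\eps(h,n^2/2)=0$ by Proposition \ref{proj}. Hence $h=k^2/2$, where $k=|n+j|$ for some $j\in J_m^\eps$. This gives
$$n-m\le k\le m+n,\qquad\eps\equiv m+n-k\pmod2.$$
In particular $h$ determines $\eps$. This proves (c), and by Lemma \ref{first} the space has dimension at most one. By Lemma \ref{third} and Proposition \ref{proj} for $W_k$, one of $p_k^0,p_k^1$ vanishes at $(n^2/2,m^2/2)$. So $n=|m+j'|$ with $|j'|\le k$, which gives the remaining inequality $k\ge m-n$.

\smallskip
\noindent{\em Proof of existence in (b):} We may take $N=W_n$, since an operator can be pulled back along $N\to W_n$. Let $|m-n|\le k\le m+n$. By Lemma \ref{mult} and the Clebsch--Gordan rule, $U_m\otimes U_n$ contains an irreducible $SO(3)$--submodule $U$ of dimension $2k+1$. The map $u\otimes u'\mapsto Y(u,z)u'$ is equivariant, and by Lemma \ref{inj} it is non--zero on $U$. So its restriction to $U$ has a non--zero component in some summand $P_{h'}\otimes L(h')$ of (\ref{dec}). Since $P_{h'}$ is irreducible, $\dim P_{h'}=2k+1$.

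Choose $u\in U_m$, $u'\in U_n$ and a functional on $P_{h'}$ so that the resulting map $\pi:F\to L(h')$ has $\pi Y(u,z)u'\ne0$. Then (\ref{free}) is a non--zero operator of type $\binom{L(h')}{W_m\ W_n}$. By the upper bound, $h'=l^2/2$ for some $l\in\N$. Thus $P_{h'}=U_l$ has dimension $2l+1$, and $l=k$.
\epf

\begin{corollary}\label{ring}
Give the free abelian group on symbols $b_m$, $m\in\N$, the product
$$b_m\times b_n=\sum_{k\in\N}\dim I\binom{W_k}{W_m\ W_n}\,b_k.$$
It is then a commutative associative ring, and $b_m\mapsto V(m/2)$ is an isomorphism onto the Grothendieck ring of $\osp$.
\end{corollary}
\pf Compare Theorem \ref{main}(b) with (\ref{osp}).
\epf

\begin{remark}{\em
In \cite{M2} the module $W_m$ is $L(\frac32,h_{1,q})$ with $q=2m+1$. Put also $r=2n+1$. Part (b) for $N=W_n$, part (c) and Corollary \ref{ring} are Theorem 7.1(c), Theorem 7.2 and Corollary 7.1 there. Part (b) for $N=M(n^2/2)$ is Theorem 7.1(b) there when $q\ge r$. For $q<r$ the range printed there must be cut off at $|q-r|+1$, as one sees from $q=1$, where the space is $\mathrm{Hom}(N,L(h))$. Part (a) is Theorem 7.1(a) there, with $q$ and $r$ interchanged on the left as in its proof, and with the roots of the second summand as listed in the proof of Theorem 7.2.}
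\end{remark}

\section{Concluding remarks}\label{end}

\begin{itemize}
\item The structural facts from which the earlier proofs start can now be partly recovered. By Theorem \ref{main}(b), the part $\bigoplus_mU_m\otimes W_m$ of (\ref{dec}) is closed under the vertex operation. It contains the vacuum and the three fermions, so it is all of $F$. Hence $F_m\cong\bigoplus_{k\ge m}W_k$ and
$$\mathrm{ch}\,W_m=\mathrm{ch}\,M\big(m^2/2\big)-\mathrm{ch}\,M\big((m+1)^2/2\big).$$
The case $m=0$ shows that $V=L(\frac32,0)$.
\item The argument depends on unitarity and on the $SO(3)$ symmetry. It does not address the examples at other central charges in \cite[Section 8]{M2}, or the rigidity theorem of \cite{CMOY}.
\end{itemize}

\end{document}
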